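\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Den}{\mathrm{Den}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\PI}{\mathbf{\Pi}^1_1}
\newcommand{\SI}{\mathbf{\Sigma}^1_2}

\title{A Definability Dichotomy for the\\ Denjoy--Henstock--Kurzweil Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Walsh proved that the graph of the indefinite Denjoy integral is coanalytic and not Borel, and Westrick proved that its graph, domain and range are complete coanalytic. We determine the complexity of these three sets for the integral, in its Henstock--Kurzweil form, in any number of variables and with values in any nonzero separable Banach space~$X$. If $X$ contains no copy of~$c_0$, all three are complete coanalytic. If $X$ contains a copy of~$c_0$, all three are $\SI$-complete. The proof also shows that the equi-integrable sequences of continuous real functions form a $\SI$-complete set. Finally, we answer a question of Walsh by showing that the modules of continuous, Lebesgue integrable and Denjoy integrable functions, which he proved elementarily equivalent, are isomorphic.
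\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

The Denjoy integral on $[0,1]$ has two equivalent definitions of quite different logical form (see \cite{Gordon}). The first asks for a primitive in $ACG_*$, that is, one which is absolutely continuous in the restricted sense on each of countably many closed sets covering the interval. The second, due to Henstock and Kurzweil, uses Riemann sums and a quantifier over arbitrary positive functions. The second definition applies without change to functions of several variables and to functions with values in a Banach space. In this paper we find the descriptive complexity of the integral in that generality.

We use the terminology of \cite{Kechris}. The coanalytic, or $\PI$, subsets of a Polish space are the complements of projections of Borel sets, and the $\SI$ sets are the projections of coanalytic sets. A member of either class is \emph{complete} if every subset of $\omega^\omega$ in that class is a continuous preimage of it. A $\PI$-complete set is not Borel, and a $\SI$-complete set is neither analytic nor coanalytic.

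Throughout, $I=[0,1]^n$, $\mu$ is Lebesgue measure, and $X$ is a nonzero separable real Banach space. An \emph{interval} is a subset of $I$ which is a product of $n$ nondegenerate compact intervals. A \emph{pre-partition} is a finite set $\D$ of intervals with disjoint interiors, and it is a \emph{partition} if it covers~$I$. It is \emph{tagged} if a point $x_J\in J$ has been chosen for each $J\in\D$. A \emph{gauge} is a function $\delta:I\to(0,\infty)$, and a tagged pre-partition is \emph{$\delta$-fine} if $\operatorname{diam}J<\delta(x_J)$ for all its intervals. We write $\sigma(f,\D)=\sum_{J\in\D}f(x_J)\mu(J)$.

\begin{defn}
A function $f:I\to X$ is \emph{integrable}, with integral $u\in X$, if for every $\epsilon>0$ there is a gauge $\delta$ such that $\|\sigma(f,\D)-u\|\le\epsilon$ for all $\delta$-fine partitions~$\D$. Its \emph{primitive} is the function $F(x)=\int_{[0,x_1]\times\dots\times[0,x_n]}f$.
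\end{defn}

Let $M(I,X)$ be the Polish space of measurable functions modulo null sets, under convergence in measure. Let $C(I,X)$ be the space of continuous functions, under the supremum norm. The sets to be classified are the graph
\[
\Gr(I,X)=\{(f,F)\in M(I,X)\times C(I,X): f\text{ is integrable with primitive }F\}
\]
and its two projections, $\Den(I,X)\subseteq M(I,X)$ and $\Prim(I,X)\subseteq C(I,X)$.

Earlier work concerns the case $n=1$, $X=\R$, where $\Prim(I,X)$ consists of the $ACG_*$ functions vanishing at~$0$. Following the study of antidifferentiation by Dougherty and Kechris~\cite{DK}, Walsh~\cite{Walsh} showed that in this case $\Gr$ and $\Prim$ are coanalytic and not Borel, and that $\Den$ is $\SI$ and not analytic. Westrick~\cite[Theorem 2]{Westrick} then showed that all three sets are $\PI$-complete. Both authors rely on the description of primitives by~$ACG_*$. Our main theorem gives the exact range in which their conclusions hold, and the exact complexity outside that range.

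\begin{thm}\label{t:main}
Let $n\ge1$ and let $X$ be a nonzero separable Banach space.
\begin{enumerate}
\item[(i)] If $X$ has no subspace isomorphic to $c_0$, then $\Gr(I,X)$, $\Prim(I,X)$ and $\Den(I,X)$ are $\PI$-complete.
\item[(ii)] If $X$ has a subspace isomorphic to $c_0$, then $\Gr(I,X)$, $\Prim(I,X)$ and $\Den(I,X)$ are $\SI$-complete.
\end{enumerate}
\end{thm}

The hardness in (i) is inherited from Westrick's theorem, so the new content of (i) is the upper bound. It covers real functions of several variables, as well as functions with values in $L^1$ or in a reflexive space. Part (ii) shows that for values in $c_0$ or $C[0,1]$ the existential quantifier over gauges cannot be eliminated. In particular, it excludes every description of the integral of the form ``each nonempty closed set has a portion on which $f$ and $F$ satisfy a given coanalytic condition''.

The construction for (ii) also has a consequence for real functions of one variable. A sequence of integrable functions is \emph{equi-integrable} if for each $\epsilon$ a single gauge serves for all its terms. This is the hypothesis of the basic convergence theorem for the Henstock--Kurzweil integral.

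\begin{cor}\label{c:equi}
The equi-integrable sequences form a $\SI$-complete subset of $(C[0,1])^\omega$.
\end{cor}

Walsh also regarded $C[0,1]$, $L^1[0,1]$, the Denjoy integrable functions and certain intermediate spaces as modules over a polynomial ring $\R[\tau]$, with $\tau$ acting by indefinite integration. He proved that they are elementarily equivalent, and asked whether they are non-isomorphic \cite[Theorem 1.11 and \S8]{Walsh}. A separate short argument settles this.

\begin{thm}\label{t:mod}
All linear spaces $\mathcal M$ with $C([0,1],X)\subseteq\mathcal M\subseteq\Den([0,1],X)$, for all nonzero separable~$X$, are isomorphic as $\R[\tau]$-modules.
\end{thm}

The proof of Theorem~\ref{t:main}(i) rests on a description of the integral by closed sets, with no quantifier over gauges (Theorem~\ref{t:closed}). This has several relatives in the literature. For real functions of several variables, Buczolich~\cite{Buczolich} proved Lebesgue integrability on a portion, and Lee~\cite{Lee05} characterized primitives by generalized absolute continuity. For vector-valued functions of one variable, Naralenkov~\cite{N10,N11} studied Denjoy-type definitions and compared the relevant kinds of absolute continuity. He also constructed an integrable function which is McShane integrable on no portion~\cite{N12}, so the classical description was already known to fail in general. Our main lemma, Lemma~\ref{l:key}, was suggested by the theorem of Feng, Hua and Wen~\cite{FHW} that packing measure and packing premeasure agree on compact sets of finite premeasure.

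To pass from the graph to its domain, we show that a primitive is hyperarithmetic in its integrand. In one variable this idea goes back to Ajtai (see \cite{DK,Westrick}); we give a proof for all dimensions. For Theorem~\ref{t:main}(ii), we arrange that a witness to a $\SI$ statement yields gauges, while a gauge yields, by the Hahn--Banach theorem, measures which force a witness to exist. The coding by infinite sets of integers is in the spirit of the $\SI$-completeness proofs of Becker, Kahane and Louveau~\cite{BKL}.

The plan is as follows. In \S\ref{s:basic} we collect standard facts and prove the $\SI$ upper bound. The coanalytic upper bounds are proved in \S\ref{s:closed} and \S\ref{s:hyp}. In \S\ref{s:hard} we carry out the construction in~$c_0$, and then deduce Theorem~\ref{t:main} and Corollary~\ref{c:equi}. Theorem~\ref{t:mod} is proved in \S\ref{s:mod}.

\section{Basic Lemmas and the General Upper Bound}\label{s:basic}

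For $F\in C(I,X)$ and an interval $J$, let $F(J)$ be the usual alternating sum of the values of $F$ at the vertices of~$J$, and put $F(\D)=\sum_{J\in\D}F(J)$. Call $F$ \emph{normalized} if it vanishes whenever some coordinate is~$0$. An \emph{$\epsilon$-gauge} for $(f,F)$ is a gauge $\delta$ such that
\[
\|F(\D)-\sigma(f,\D)\|\le\epsilon\quad\text{for all $\delta$-fine pre-partitions }\D.
\]
Dyadic cubes are closed, and those of \emph{generation} $m$ have side $2^{-m}$. Almost every $x$ lies in a unique cube $Q_m(x)$ of each generation. Fix a sequence $(\varphi_k)$ in $X^*$ which separates the points of~$X$.

We use the elementary theory of the integral freely (see \cite{Lee11,SY}). The integral is linear, commutes with bounded operators, and is unaffected by changes on null sets. An integrable $f$ is measurable and is integrable on every interval~$J$. Its primitive $F$ is continuous, and $F(J)=\int_Jf$. We also need the following standard facts.

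\begin{enumerate}
\item[(F1)] (Saks--Henstock lemma.) We have $(f,F)\in\Gr(I,X)$ if and only if $F$ is normalized and $(f,F)$ has an $\epsilon$-gauge for every $\epsilon>0$.
\item[(F2)] If $(f,F)\in\Gr(I,X)$ and $\varphi\in X^*$, then $\varphi F(Q_m(x))/\mu(Q_m(x))\to\varphi f(x)$ for almost every~$x$. In particular, $F$ determines $f$ almost everywhere.
\item[(F3)] Put $\|f\|_w=\sup_{\|\varphi\|\le1}\int|\varphi f|\,d\mu$. If $X$ contains no copy of $c_0$, then every measurable $f$ with $\|f\|_w<\infty$ is integrable. Indeed, $f$ is Pettis integrable \cite[Theorem II.3.7]{DU}, and measurable Pettis integrable functions are even McShane integrable \cite[Chapter 6]{SY}.
\item[(F4)] (Bessaga--Pe\l czy\'nski \cite{BP}.) If $X$ contains no copy of $c_0$, then every series in $X$ whose finite subsums form a bounded set is convergent.
\end{enumerate}

Say that a pre-partition has \emph{interior tags} if each $x_J$ is in the interior of $J$ relative to~$I$.

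\begin{lem}\label{l:tags}
Let $F\in C(I,X)$, $f:I\to X$ and $E\subseteq I$, and let $\delta$ be a gauge. Suppose that $\|F(\D)-\sigma(f,\D)\|\le c$ for all $\delta$-fine pre-partitions with interior tags in~$E$. Then the bound $2^nc$ holds for all $\delta$-fine pre-partitions with tags in~$E$.
\end{lem}

\begin{proof}
Cut each interval along the coordinate hyperplanes through its tag, so that every tag becomes a vertex. This changes neither sum. Sort the pieces into $2^n$ classes, according to the direction $e\in\{-1,1\}^n$ in which the piece extends from its tag. Translate all pieces in class $e$ by $-he$, intersect them with~$I$, and keep the tags. For small $h>0$ each class becomes a $\delta$-fine pre-partition with interior tags. Apply the hypothesis to each class and let $h\to0$, using the continuity of~$F$.
\end{proof}

When computing complexity, we choose representatives so that $(f,x)\mapsto f(x)$ is Borel on $M(I,X)\times I$. To do this, fix a dense sequence of step functions, and let $g_k$ be its first member with $\int\min(1,\|f-g_k\|)\,d\mu<2^{-k}$. Represent $f$ by $\lim_kg_k(x)$ where the limit exists, and by $0$ elsewhere.

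\begin{prop}\label{p:upper}
The sets $\Gr(I,X)$, $\Prim(I,X)$ and $\Den(I,X)$ are $\SI$.
\end{prop}

\begin{proof}
It is enough to treat the graph. Let $(u_j)$ be dense in~$X$. Given $f$ and $\epsilon$, let $L_j$ be the set of $x$ for which $j$ is least with $\|f(x)-u_j\|<\epsilon$. A double sequence of closed sets $E_{jk}$ with $L_j\subseteq\bigcup_kE_{jk}$ for all $j$ \emph{codes} a gauge $\delta'$: for $x\in L_j$, put $\delta'(x)=1/k$, where $k\ge1$ is least with $x\in E_{jk}$.

Suppose that $\delta$ is an $\epsilon$-gauge for $(f,F)$, and let $E_{jk}$ be the closure of $\{x\in L_j:\delta(x)>1/k\}$. A $\delta'$-fine pre-partition with interior tags can be made $\delta$-fine by moving each tag within its set~$L_j$. This changes the Riemann sum by at most~$2\epsilon$. By Lemma~\ref{l:tags}, $\delta'$ is a $(3\cdot2^n\epsilon)$-gauge.

So $(f,F)\in\Gr(I,X)$ if and only if $F$ is normalized and, for each rational $\epsilon>0$, some double sequence codes a $(3\cdot2^n\epsilon)$-gauge. That a given double sequence does so is a coanalytic condition on it and on $(f,F)$.
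\end{proof}

The next lemma reduces the lower bounds to one variable and to the spaces $\R$ and~$c_0$.

\begin{lem}\label{l:transfer}
Let $Z$ be a closed subspace of $X$. For $f\in M([0,1],Z)$ and $F\in C([0,1],Z)$, put $f^\sharp(x)=f(x_1)$ and $F^\sharp(x)=x_2\cdots x_nF(x_1)$. These continuous maps reduce each of $\Gr$, $\Prim$ and $\Den$ for $([0,1],Z)$ to the corresponding set for $(I,X)$.
\end{lem}

\begin{proof}
We have $F^\sharp(J\times J')=F(J)\mu(J')$ for $J\subseteq[0,1]$ and $J'\subseteq[0,1]^{n-1}$. If $\delta$ is an $\epsilon$-gauge for $(f,F)$, then $x\mapsto\delta(x_1)$ is an $\epsilon$-gauge for $(f^\sharp,F^\sharp)$. Indeed, almost every line parallel to the first axis cuts a fine pre-partition of $I$ in a $\delta$-fine pre-partition of $[0,1]$, and we may integrate the resulting inequalities.

Conversely, let $\delta$ be a gauge on~$I$. For each $s\in[0,1]$, choose a $\frac12\delta(s,\cdot)$-fine partition of $[0,1]^{n-1}$, with intervals $J'_l$ and tags $y_l$, and put $\delta_1(s)=\frac12\min_l\delta(s,y_l)$. In a $\delta_1$-fine pre-partition, replace each interval $J$ with tag $s$ by the intervals $J\times J'_l$ with tags $(s,y_l)$. The result is $\delta$-fine, both sums are preserved, and partitions go to partitions. This proves the assertions about $\Gr$ and~$\Den$.

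Finally, suppose that $F^\sharp$ is the primitive of some~$g$. By (F2) and separability, $g$ agrees almost everywhere with a function of $x_1$ taking values in~$Z$. So the assertion about $\Prim$ follows from the one about~$\Gr$.
\end{proof}

\section{Closed Sets and the Graph of the Integral}\label{s:closed}

In this section and the next, $X$ contains no copy of~$c_0$. The \emph{mesh} of a pre-partition is the largest diameter of its intervals. Let $\J$ be a family of intervals and let $G\in C(I,X)$. Say that $G$ is \emph{bounded on} $\J$ if the vectors $G(\D)$, for pre-partitions $\D\subseteq\J$, form a bounded set. Say that $G$ is \emph{null on} $\J$ if these vectors tend to $0$ as the mesh of $\D$ tends to~$0$.

When $K$ is compact and $\|f\chi_K\|_w<\infty$, we write $\Phi_K$ for the primitive of $f\chi_K$, which exists by~(F3).

\begin{lem}\label{l:key}
Let $(f,F)\in\Gr(I,X)$ and let $K\subseteq I$ be compact. Let $\J$ be a family of intervals, each meeting~$K$, such that for almost every $x\in K$ we have $Q_m(x)\in\J$ for all large~$m$. If $F$ is bounded on~$\J$, then $\|f\chi_K\|_w<\infty$ and $F-\Phi_K$ is null on~$\J$.
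\end{lem}

\begin{proof}
Let $N$ be a bound for $F$ on $\J$, and let $\|\varphi\|\le1$. The sum of $|\varphi F(Q)|$ over the cubes $Q\in\J$ of any one generation is at most~$2N$. By (F2) and Fatou's lemma, $\int_K|\varphi f|\le2N$. Thus $\|f\chi_K\|_w\le2N$. It follows that $G=F-\Phi_K$ is bounded on $\J$ by~$3N$. Moreover, $G$ is the primitive of a function $g$ which vanishes on~$K$.

Suppose that $G$ is not null on~$\J$. Then there are $c>0$, pre-partitions $\D_k\subseteq\J$ of mesh less than $1/k$, and functionals $\psi_k$ of norm one with $\psi_kG(\D_k)>4c$. Call $\psi_kG(J)$ the \emph{weight} of $J\in\D_k$. After discarding intervals, we may assume that all weights are positive. Form a measure $\nu_k$ on $K$ by placing the weight of each $J\in\D_k$ at a point of $J\cap K$. These measures have mass at most $3N$, so on passing to a subsequence they converge weak$^*$ to a finite measure $\nu$ on~$K$.

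Let $\delta$ be a $c$-gauge for $(g,G)$. Let $\D'_k$ consist of the intervals of $\D_k$ which contain no $x\in K$ with $\delta(x)>1/k$. The other intervals can be tagged in $K$ so as to be $\delta$-fine, and so have total weight at most~$c$. Hence $\D'_k$ has weight greater than~$3c$. Let $Z_k$ be the union of~$\D'_k$. Each point of $K$ lies in only finitely many~$Z_k$, so $\nu(Z_k)\to0$.

We now choose $k_1<k_2<\cdots$ with $\nu(Z_{k_i})<2^{-i}c$. Given $k_1,\dots,k_{i-1}$, the compact set $Z=Z_{k_1}\cup\dots\cup Z_{k_{i-1}}$ has a closed neighbourhood of $\nu$-measure less than~$c$. For large $k$, this neighbourhood has $\nu_k$-measure less than $c$ and contains every interval of $\D_k$ which meets~$Z$. Choose $k_i$ this large as well, and let $\mathcal E_i$ consist of the intervals of $\D'_{k_i}$ which miss~$Z$. Then $\mathcal E_i$ has weight greater than $2c$, so $\|G(\mathcal E_i)\|>2c$.

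Intervals from different families $\mathcal E_i$ are disjoint. Therefore all finite subsums of $\sum_iG(\mathcal E_i)$ have norm at most~$3N$. The terms do not tend to zero, which contradicts~(F4).
\end{proof}

For an arbitrary pair $(f,F)\in M(I,X)\times C(I,X)$, let $\mathcal B_{f,F}$ be the family of compact sets $K$ such that $\|f\chi_K\|_w<\infty$ and $F-\Phi_K$ is null on the family of all intervals meeting~$K$. Fix a countable base for~$I$. A \emph{portion} of $K$ is a nonempty set $\overline{K\cap U}$ with $U$ in this base.

\begin{thm}\label{t:closed}
For $f\in M(I,X)$ and normalized $F\in C(I,X)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $(f,F)\in\Gr(I,X)$;
\item[(ii)] every nonempty compact subset of $I$ has a portion in $\mathcal B_{f,F}$;
\item[(iii)] $I$ is a countable union of members of $\mathcal B_{f,F}$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Take a $1$-gauge $\delta$, and put $E_k=\{x:\delta(x)>1/k,\ \|f(x)\|\le k\}$. These sets cover~$I$, and
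\begin{equation}\label{e:Ek}
\|F(\D)\|\le k+1\quad\text{if $\D$ has mesh less than $1/k$ and all its intervals meet $E_k$.}
\end{equation}
By the Baire category theorem, any nonempty compact set has a portion $L$ contained in some~$\overline{E_k}$. An interval with a point of $L$ in its relative interior meets~$E_k$. So Lemma~\ref{l:tags}, applied with the zero integrand, shows that $F$ is bounded on the family of intervals of diameter less than $1/k$ which meet~$L$. By Lemma~\ref{l:key}, $L\in\mathcal B_{f,F}$.

Assume (ii). Let $W$ be the union of the basic open sets which can be covered by countably many members of $\mathcal B_{f,F}$. Then $W$ can be so covered. If $K=I\setminus W$ were nonempty, it would have a portion $\overline{K\cap U}$ in $\mathcal B_{f,F}$. This would give $U\subseteq W$, although $U$ meets~$K$. So (iii) holds.

Assume (iii), with cover $K_1,K_2,\dots$, and let $\epsilon>0$. Choose a $2^{-m}\epsilon$-gauge $\delta_m$ for $(f\chi_{K_m},\Phi_{K_m})$. Decrease it so that $\|(F-\Phi_{K_m})(\D)\|\le2^{-m}\epsilon$ for all $\delta_m$-fine $\D$ tagged in~$K_m$. Put $\delta(x)=\delta_m(x)$ for the least $m$ with $x\in K_m$. Sorting the tags of a $\delta$-fine pre-partition by this index shows that $\delta$ is a $2\epsilon$-gauge for $(f,F)$.
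\end{proof}

\begin{cor}\label{c:graph}
The sets $\Gr(I,X)$ and $\Prim(I,X)$ are coanalytic.
\end{cor}

\begin{proof}
The map $(f,K)\mapsto f\chi_K$ is Borel, and $\|\cdot\|_w$ is lower semicontinuous by Fatou's lemma. So $\|f\chi_K\|_w<\infty$ is a Borel condition. Given this condition, the relation $G=\Phi_K$ is also Borel: it says that $G$ is normalized and that $\varphi_kG(J)=\int_{J\cap K}\varphi_kf$ for all $k$ and all rational intervals~$J$. Nullity on the intervals meeting $K$ is expressed by two quantifiers over rationals followed by a universal quantifier over pre-partitions. Quantifying universally over~$G$, we see that the relation $K\in\mathcal B_{f,F}$ is coanalytic. The maps $K\mapsto\overline{K\cap U}$ are Borel, so condition (ii) of Theorem~\ref{t:closed} is coanalytic.

The pairs $(f,F)$ satisfying the convergence statement in (F2) for every $\varphi_k$ form a Borel set containing $\Gr(I,X)$. On this set the projection $(f,F)\mapsto F$ is injective. By the Lusin--Souslin theorem \cite[\S15.A]{Kechris}, it is a Borel isomorphism onto a Borel set. Hence $\Prim(I,X)$ is coanalytic.
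\end{proof}

\section{Primitives are Hyperarithmetic in their Integrands}\label{s:hyp}

Fix a pair $(f,F)\in\Gr(I,\R)$ and a dyadic cube~$R$. The \emph{children} of a dyadic cube are its $2^n$ subcubes of the next generation. A \emph{tree in} $R$ is a possibly empty set $P$ of dyadic subcubes of $R$ such that a dyadic subcube of $R$ belongs to $P$ exactly when one of its children does. Let $P|Q$ be the set of members of $P$ contained in~$Q$. Let $[P]$ be the compact set of points lying in members of $P$ of arbitrarily high generation. Every member of $P$ meets~$[P]$.

For any set $P$ of dyadic subcubes of $R$, and any dyadic $Q\subseteq R$ of generation at most~$m$, put
\[
F^P_m(Q)=\sum\{F(Q'):Q'\subseteq Q\text{ is of generation }m\text{ and }Q'\notin P\}.
\]
This uses only the values of $F$ on cubes outside~$P$. We extend $F^P_m$ additively to pre-partitions.

\begin{lem}\label{l:baire}
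Every nonempty tree $P$ has a member $Q$ such that $F$ is bounded on $P|Q$.
\end{lem}

\begin{proof}
Suppose not. By \eqref{e:Ek}, for every $k$, every member of $P$ contains a member which misses~$E_k$. A decreasing sequence of such cubes, one for each $k$, has a common point lying in no~$E_k$. This is impossible.
\end{proof}

The next lemma recovers $F$ on a tree from hypotheses which do not mention the values of $F$ on that tree.

\begin{lem}\label{l:recover}
Let $P$ be a tree in $R$ and let $N<\infty$. Suppose that $\int_{[P]}|f|\le N$. Suppose also that $|F^P_m(\D)|\le N$ for every $m$ and every pre-partition $\D\subseteq P$ consisting of cubes of generation at most~$m$. Then for every dyadic $Q\subseteq R$,
\begin{equation}\label{e:recover}
F(Q)=\int_{Q\cap[P]}f+\lim_mF^P_m(Q).
\end{equation}
\end{lem}

\begin{proof}
If $Q\notin P$, then $Q\cap[P]$ is null and $F^P_m(Q)=F(Q)$. Suppose next that $Q\in P$ and that $F$ is bounded on $P|Q$. Apply Lemma~\ref{l:key} to $\J=P|Q$ and $K=[P|Q]$, noting that $K$ differs from $Q\cap[P]$ by a null set. The sum of $F-\Phi_K$ over the cubes of generation $m$ in $P|Q$ tends to zero. This sum equals $F(Q)-F^P_m(Q)-\int_Kf$, so \eqref{e:recover} holds for~$Q$.

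The remaining cubes, those $Q\in P$ such that $F$ is unbounded on $P|Q$, form a tree~$Z$. By what we have just proved and the hypotheses, $F$ is bounded by $2N$ on $P\setminus Z$. If $Z$ were nonempty, Lemma~\ref{l:baire} would give $Q\in Z$ with $F$ bounded on $Z|Q$. Then $F$ would be bounded on $P|Q$, a contradiction.
\end{proof}

We now use effective descriptive set theory, relative to a fixed real parameter which we suppress. Choose it so that our spaces are recursively presented, the countably many Borel maps used below are uniformly $\Delta^1_1$, and $\Gr(I,\R)$ and $\Gr(I,X)$ are~$\Pi^1_1$. We need three standard facts \cite[Chapter 4]{Mosch}. First, $\Pi^1_1$ is closed under the quantifier $\exists G\in\Delta^1_1(f)$ (Kleene). Second, every $\Pi^1_1(f)$ relation on integers is uniformized by a partial function with $\Pi^1_1(f)$ graph (Kreisel). Third, the member of a $\Sigma^1_1(f)$ singleton is $\Delta^1_1(f)$.

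\begin{thm}\label{t:hyp}
If $(f,F)\in\Gr(I,\R)$, then $F\in\Delta^1_1(f)$.
\end{thm}

\begin{proof}
Let $\U$ be the set of dyadic cubes $Q$ such that
\begin{equation}\label{e:U}
\exists G\in\Delta^1_1(f)\quad(f\chi_Q,G)\in\Gr(I,\R).
\end{equation}
This set is $\Pi^1_1(f)$. The primitive of $f\chi_Q$ is given on intervals by $J\mapsto F(J\cap Q)$, with value $0$ when the intersection is not an interval. Hence a cube is in $\U$ exactly when all its children are, and the complement of $\U$ is a tree. We must show that this tree is empty.

Suppose not. By Lemma~\ref{l:baire}, there is $R\notin\U$ such that $F$ is bounded on the tree $P$ of subcubes of $R$ which are not in~$\U$. By Lemma~\ref{l:key}, we can choose a bound $N$ which also satisfies $\int_{[P]}|f|<N$. If $\D\subseteq P$ is a pre-partition of cubes of generation at most~$m$, then $F^P_m(\D)=F(\D)-F(\D')$ for another pre-partition $\D'\subseteq P$. So $|F^P_m(\D)|\le2N$.

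For the rest of the proof, all cubes are dyadic subcubes of~$R$. Call a finite set of cubes $s\subseteq\U$ \emph{$i$-adequate} if, writing $S$ for the set of cubes not in~$s$, we have:
\begin{enumerate}
\item[(a)] a cube of generation less than $i$ is in $S$ exactly when one of its children is;
\item[(b)] $|F^S_m(\D)|\le2N$ whenever $m\le i$ and $\D\subseteq S$ is a pre-partition of cubes of generation at most~$m$;
\item[(c)] $\int_{R\setminus\bigcup s}\min(|f|,i)<N$.
\end{enumerate}
For all large $l$, the set of cubes in $\U$ of generation at most $l$ is $i$-adequate. Here (a) and (b) are inherited from~$P$, and (c) follows by dominated convergence. Thus every finite set of cubes in $\U$ is contained in an $i$-adequate set.

The relation ``$s$ is $i$-adequate'' is $\Pi^1_1(f)$. Indeed, (b) involves only the numbers $F(Q)$ for $Q\in s$, and these can be read from the witnesses in~\eqref{e:U}. By uniformization and recursion, there is a sequence $s_1\subseteq s_2\subseteq\cdots$, with $s_i$ being $i$-adequate, whose graph is $\Pi^1_1(f)$. Being total, the sequence is $\Delta^1_1(f)$.

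Let $P'$ be the set of cubes belonging to no~$s_i$. In any finite number of generations, the sets $s_i$ are eventually constant. So (a) shows that $P'$ is a tree, and (b) gives the second hypothesis of Lemma~\ref{l:recover} for $P'$, with bound~$2N$. Up to a null set, $[P']$ is contained in every $R\setminus\bigcup s_i$, so (c) gives $\int_{[P']}|f|\le N$. Therefore \eqref{e:recover} holds for~$P'$.

The tree $P'$ is $\Delta^1_1(f)$. So is the family $(F(Q))_{Q\notin P'}$, because for such $Q$ and rational~$q$, both $F(Q)<q$ and $F(Q)\ge q$ are $\Pi^1_1(f)$ by~\eqref{e:U}. By \eqref{e:recover}, the whole family $(F(Q))_{Q\subseteq R}$ is $\Delta^1_1(f)$. It determines the continuous primitive of $f\chi_R$ at all dyadic points, so that primitive is $\Delta^1_1(f)$. Thus $R\in\U$, a contradiction.
\end{proof}

\begin{cor}\label{c:den}
The set $\Den(I,X)$ is coanalytic.
\end{cor}

\begin{proof}
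Let $f\in\Den(I,X)$. By Theorem~\ref{t:hyp}, its primitive is the unique $F\in C(I,X)$ satisfying the $\Sigma^1_1(f)$ condition
\[
\forall k\ \forall G\in\Delta^1_1(f)\ \big[(\varphi_kf,G)\in\Gr(I,\R)\Rightarrow G=\varphi_kF\big].
\]
So $F\in\Delta^1_1(f)$. Consequently $\Den(I,X)$ is defined by the $\Pi^1_1$ condition that $(f,F)\in\Gr(I,X)$ for some $F\in\Delta^1_1(f)$.
\end{proof}

\section{Coding $\SI$ Sets by Functions into $c_0$}\label{s:hard}

Fix a $\SI$ set $A\subseteq\omega^\omega$. We first express membership in $A$ by finitely supported weights, and then turn the weights into oscillations of a function. Below, $H$ denotes a set of positive integers, and $H_d=H\cap\{1,\dots,d\}$. For $d\ge1$, let $T_d$ be the collection of subsets of $\{1,\dots,d\}$ which contain~$d$. Thus $H_d\in T_d$ exactly when $d\in H$.

\begin{lem}\label{l:weights}
For $a\in\omega^\omega$, $d\ge1$ and $S\subseteq T_d$, there are functions $p^a_{d,S}:T_d\to[0,1]$ with the following properties. Each is either zero or a probability vector supported in~$S$, and depends on $a$ only through $a|d$. Moreover:
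\begin{enumerate}
\item[(i)] Suppose that $a\in A$ and $j\ge1$. Then there is a collection $\mathcal S$ of finite sets such that $\sum_{t\in\mathcal S\cap T_d}p^a_{d,S}(t)\le1/j$ for all $d$ and~$S$, and every infinite $H$ has $H_d\in\mathcal S$ for all large~$d$.
\item[(ii)] Suppose that $a\notin A$. Let $S_d\subseteq T_d$ be sets such that every infinite $H$ has $H_d\in S_d$ for some $d\in H$. Then $p^a_{d,S_d}\ne0$ for some~$d$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a nonempty tree $\Theta$ of finite sequences on $\omega\times2\times\omega$, with set of infinite branches $[\Theta]$, such that
\[
a\in A\iff\exists y\in2^\omega\ \forall z\in\omega^\omega\ \ (a,y,z)\notin[\Theta].
\]
Fix $a$. Order sequences of the same length coordinatewise, and for $s\in\omega^l$ put
\[
L_s=\{y\in2^\omega:(a|l,y|l,u)\in\Theta\text{ for some }u\le s\}.
\]
This set is clopen. It grows when the entries of $s$ are increased, and shrinks when $s$ is extended.

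Let $Y$ be the locally compact space $2^\omega\times\{1,2,\dots\}$. For a finite set $t=\{t_1<\dots<t_i\}$, define a continuous function of compact support on $Y$ by
\[
g_t(y,j)=\begin{cases}j&\text{if $j\le i$ and $y\notin L_{(t_j,\dots,t_i)}$,}\\0&\text{otherwise.}\end{cases}
\]
If there is a probability vector $p$ supported in $S$ with $\|\sum_tp(t)g_t\|_\infty\le1$, let $p^a_{d,S}$ be one such vector. Otherwise let $p^a_{d,S}=0$. The functions $g_t$ for $t\in T_d$ depend only on $a|d$, so the choice can be made to depend only on~$a|d$.

For (i), let $y$ witness that $a\in A$, and put $\mathcal S=\{t:g_t(y,j)=j\}$. The bound on the weights follows by evaluating at $(y,j)$. Let $H=\{d_1<d_2<\cdots\}$ be infinite. If $y$ belonged to $L_{(d_j,\dots,d_i)}$ for all $i\ge j$, K\"onig's lemma would give $z$ with $(a,y,z)\in[\Theta]$. So $y$ is outside these sets for all large~$i$, and hence $H_d\in\mathcal S$ for all large~$d$.

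For (ii), suppose that $p^a_{d,S_d}=0$ for every~$d$. Then the convex hull of $\{g_t:t\in S_d\}$ misses the closed unit ball of $C_0(Y)$. The Hahn--Banach and Riesz theorems give a signed measure of norm at most one whose integral against each of these functions is at least one. Since $g_t\ge0$, its total variation $\nu_d$ satisfies
\begin{equation}\label{e:sep}
\nu_d(Y)\le1,\qquad\int g_t\,d\nu_d\ge1\quad(t\in S_d).
\end{equation}
Along some infinite set $D$ of indices, $\nu_d$ converges weak$^*$ to a finite measure~$\nu$.

For $s\in\omega^l$, let $L'_s$ be the set of $y$ such that $(a,y,z)\in[\Theta]$ for some $z$ with $z|l\le s$. This is an analytic, hence universally measurable, subset of~$L_s$. It is the increasing union of the sets $L'_{s^\frown k}$. Also $L'_\emptyset=2^\omega$, because $a\notin A$. Choosing one entry at a time, we therefore obtain for each $j\ge1$ a sequence $h_j\in\omega^\omega$ such that the compact open sets
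\[
U_{j,l}=(2^\omega\setminus L_{h_j|l})\times\{j\}
\]
satisfy $j\,\nu(U_{j,l})<2^{-j}$ for all~$l$.

Along $D$ we have $\nu_d(U_{j,l})\to\nu(U_{j,l})$. So we can choose $d_1<d_2<\cdots$ in $D$ such that
\[
d_i\ge h_j(i-j)\ \text{ for }1\le j\le i,\qquad\sum_{j=1}^ij\,\nu_{d_i}(U_{j,i-j+1})<1.
\]
Put $H=\{d_1,d_2,\dots\}$. The first condition gives $(d_j,\dots,d_i)\ge h_j|(i-j+1)$, and therefore $g_{H_{d_i}}\le\sum_{j\le i}j\chi_{U_{j,i-j+1}}$. By the second condition and \eqref{e:sep}, $H_{d_i}\notin S_{d_i}$ for every~$i$. This contradicts the hypothesis of~(ii).
\end{proof}

Let $W_d=\prod_{i=1}^d\{1,\dots,i\}$, a set with $d!$ elements. We choose closed intervals $I^d_{t,w}$ of \emph{level}~$d$, for $t\subseteq\{1,\dots,d\}$ and $w\in W_d$, starting with $[0,1]$ at level~$0$. In the interior of the right half of $I^{d-1}_{t,w}$, choose two disjoint closed intervals. Call them \emph{blocks} of level~$d$, and label one by $t$ and the other by $t\cup\{d\}$. In the interior of the block with label~$t'$, choose $d$ disjoint closed intervals $I^d_{t',w^\frown k}$, for $1\le k\le d$. Each label thus belongs to $(d-1)!$ blocks and to $d!$ intervals of level~$d$.

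The intervals of level $d$ have total length at most~$2^{-d}$. So the points lying in an interval of every level form a compact null set~$C$. Each $H$ and each $w\in\prod_{i\ge1}\{1,\dots,i\}$ determine a point $x(H,w)\in C$, which is interior to every $I^d_{H_d,w|d}$. Every point of $C$ has exactly one such representation.

Call the interior of the left half of $I^d_{t,w}$ its \emph{site}. The sites are pairwise disjoint and miss~$C$, and a site of level $d$ misses every interval of higher level. Choose a smooth function $\beta^d_{t,w}$ with values in $[0,1]$, compactly supported in the site, which takes the value $1$ at some point~$b^d_{t,w}$.

Index the coordinates of $c_0$ by the pairs $(d,S)$ with $d\ge1$ and $S\subseteq T_d$. Let $F_a$ be the function whose coordinate $(d,S)$ is
\begin{equation}\label{e:Fa}
\frac1{d!}\sum_{t\in T_d}\ \sum_{w\in W_d}p^a_{d,S}(t)\,\beta^d_{t,w}.
\end{equation}
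There are finitely many coordinates for each $d$, and they take values in $[0,1/d!]$. Hence $F_a\in C([0,1],c_0)$, and $F_a$ vanishes at $0$ and on~$C$. Near any point outside $C$ only finitely many coordinates are nonzero, so $F_a$ is smooth there. Put $f_a=F_a'$ off $C$ and $f_a=0$ on~$C$.

If $a|d=a'|d$, then $\|F_a-F_{a'}\|_\infty\le1/d!$, and $f_a=f_{a'}$ outside the intervals of level~$d$. So $a\mapsto(f_a,F_a)$ is continuous.

\begin{thm}\label{t:hard}
The following are equivalent: $a\in A$; $(f_a,F_a)\in\Gr([0,1],c_0)$; $f_a\in\Den([0,1],c_0)$; $F_a\in\Prim([0,1],c_0)$.
\end{thm}

\begin{proof}
Each coordinate of $F_a$ is smooth and vanishes near~$C$, so its derivative is the corresponding coordinate of~$f_a$. Hence $F_a$ is the only possible primitive of~$f_a$, and by (F2), $f_a$ is the only possible integrand for~$F_a$. The last three statements are therefore equivalent.

Suppose that $a\in A$. Fix $j$, and take $\mathcal S$ from Lemma~\ref{l:weights}(i). We construct a $(5/j)$-gauge. For $x\notin C$, differentiability gives $\delta(x)$ such that $\|F_a(J)-f_a(x)\mu(J)\|\le\mu(J)/j$ for all intervals $J\ni x$ shorter than~$\delta(x)$. For $x=x(H,w)\in C$, choose $d(x)\ge j$ such that
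\begin{equation}\label{e:dx}
H_d\in\mathcal S\quad\text{whenever }d\in H\text{ and }d\ge d(x).
\end{equation}
The lemma allows this for infinite~$H$, and for finite $H$ any large $d(x)$ will do. Choose $\delta(x)$ so that the $\delta(x)$-neighbourhood of $x$ lies in the interval of level $d(x)$ containing~$x$.

It suffices to show that $\|F_a(\D)\|\le4/j$ for every $\delta$-fine $\D$ tagged in~$C$. Cutting at the tags, we may assume that each $J\in\D$ has $x_J$ as one endpoint. Let $e_J$ be the other, so that $F_a(J)=\pm F_a(e_J)$. Fix a coordinate $(d,S)$ and write $p=p^a_{d,S}$. An interval $J$ contributes to this coordinate only if $e_J$ lies in the site of some $I^d_{t,w}$ with $t\in T_d$. Its contribution then has absolute value at most $p(t)/d!$.

First consider the labels $t\in\mathcal S$. The interval $J$ has one endpoint in the site and the other outside it. For a given site, at most two non-overlapping intervals have this property. So the total contribution of these labels is at most $2\sum_{t\in\mathcal S\cap T_d}p(t)\le2/j$.

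Now let $t\notin\mathcal S$, and write $x_J=x(H,w')$. The interval of level $d(x_J)$ containing $J$ meets a site of level~$d$, so $d\ge d(x_J)\ge j$. By \eqref{e:dx}, $H_d\ne t$. Thus $x_J$ lies outside the whole block of level $d$ which has $e_J$ in its interior. There are at most two such intervals $J$ for each block. So the total contribution of these labels is at most
\[
\sum_{t\in T_d}2\,(d-1)!\,\frac{p(t)}{d!}\le\frac2d\le\frac2j.
\]
This proves that $(f_a,F_a)\in\Gr([0,1],c_0)$.

Conversely, suppose that $a\notin A$ and that $\delta$ is a $(1/3)$-gauge for $(f_a,F_a)$. Call $I^d_{t,w}$ \emph{caught} if it contains a point $x\in C$ with $\delta(x)>\mu(I^d_{t,w})$. Let $S_d$ be the set of $t\in T_d$ such that $I^d_{t,w}$ is caught for at least half of the $w\in W_d$.

Fix an infinite $H$. For every infinite sequence~$w$, the point $x(H,w)$ shows that $I^d_{H_d,w|d}$ is caught for all large~$d$. Apply dominated convergence to the product of the uniform measures on the sets $\{1,\dots,i\}$. It shows that the proportion of caught intervals among those of level $d$ with label $H_d$ tends to~$1$. So $H_d\in S_d$ for all large $d\in H$.

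By Lemma~\ref{l:weights}(ii), there is $d$ such that $p=p^a_{d,S_d}$ is a probability vector supported in~$S_d$. In each caught $I^d_{t,w}$ with $t\in S_d$, take a point $x$ which catches it, and form the interval $[b^d_{t,w},x]$ with tag~$x$. These intervals make up a $\delta$-fine pre-partition $\D$ with $\sigma(f_a,\D)=0$. Each contributes $-p(t)/d!$ to coordinate $(d,S_d)$ of $F_a(\D)$. Hence $\|F_a(\D)\|\ge1/2$, a contradiction.
\end{proof}

We can now derive the definability results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{t:main}]
In case (i), the three sets are coanalytic by Corollaries~\ref{c:graph} and~\ref{c:den}. For $([0,1],\R)$ they are $\PI$-complete by \cite[Theorem 2]{Westrick}, after normalizing by $F\mapsto F-F(0)$. Lemma~\ref{l:transfer}, applied to a line in~$X$, transfers the hardness to $(I,X)$.

In case (ii), the three sets are $\SI$ by Proposition~\ref{p:upper}. For $([0,1],c_0)$ they are $\SI$-hard by Theorem~\ref{t:hard}. Passing to an equivalent norm does not change them, so Lemma~\ref{l:transfer} again transfers the hardness.
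\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:equi}]
Send $a$ to the sequence of coordinates of~$f_a$. Each coordinate is a continuous function depending on finitely much of~$a$, so this is a continuous map into $(C[0,1])^\omega$. Every coordinate has integral zero. So the sequence is equi-integrable exactly when $f_a$ is integrable in~$c_0$, that is, exactly when $a\in A$.

For the upper bound, let $(g_i)$ be continuous functions with primitives~$G_i$. By the Saks--Henstock lemma, equi-integrability means that for each $\epsilon$ the pairs $(g_i,G_i)$ have a common $\epsilon$-gauge~$\delta$. Put $\delta'(x)=1/k$ for the least $k$ such that $x$ is in the closure of $\{\delta>1/k\}$. By the continuity of each $g_i$ and Lemma~\ref{l:tags}, $\delta'$ is a common $2\epsilon$-gauge. Thus gauges coded by sequences of closed sets suffice, and the set is $\SI$ as in Proposition~\ref{p:upper}.
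\end{proof}

\section{Isomorphism of the Modules}\label{s:mod}

We prove Theorem~\ref{t:mod} by identifying the module. The main step is a version of Borel's lemma on prescribed Taylor series. A similar approximation argument underlies Allan's embedding of formal power series in Banach algebras~\cite{Allan}. Let $\mathfrak c=2^{\aleph_0}$.

\begin{prop}
Let $\mathcal M$ be a linear space with $C([0,1],X)\subseteq\mathcal M\subseteq\Den([0,1],X)$. Then, as $\R[\tau]$-modules,
\[
\mathcal M\cong\R(\tau)^{(\mathfrak c)}\oplus W[[\tau]].
\]
Here the first summand is a vector space of dimension $\mathfrak c$ over the field of rational functions. The second consists of the formal power series with coefficients in a real vector space $W$ of dimension~$\mathfrak c$.
\end{prop}

\begin{proof}
Write $\mathcal C=C([0,1],X)$ and $Vf(x)=\int_0^xf$. Then $V\mathcal M\subseteq\mathcal C\subseteq\mathcal M$, and $V$ is injective by~(F2). Note that $\mathcal M$ has cardinality~$\mathfrak c$. The submodule
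\[
\mathcal N=\bigcap_kV^k\mathcal M=\bigcap_kV^k\mathcal C
\]
consists of the smooth functions which vanish at $0$ together with all their derivatives. It is uniformly dense in $\{f\in\mathcal C:f(0)=0\}$, and $V$ is a bijection of~$\mathcal N$.

On $\mathcal C$ we have $\|V^k\|\le1/k!$. So $q(V)$ is invertible on $\mathcal C$ for every polynomial $q$ with $q(0)\ne0$. Its inverse commutes with~$V$ and therefore preserves~$\mathcal N$. Thus $\mathcal N$ is a vector space over~$\R(\tau)$.

For $0<c<1$, choose $\theta_c\in\mathcal N$ whose zero set is $[0,c]$. Suppose that $\sum_{i=1}^rq_i(V)\theta_{c_i}=0$, with $c_1<\dots<c_r$ and all $q_i\ne0$. Put $b=c_2$, or $b=1$ if $r=1$. Then $q_1(V)\theta_{c_1}=0$ on $[0,b]$. This is impossible, since $q_1(V)$ is injective on $C([0,b],X)$ by the same reasoning as above. So $\mathcal N$ has dimension $\mathfrak c$ over~$\R(\tau)$.

Choose a real linear complement $W$ of $V\mathcal M$ in~$\mathcal M$. The continuous functions with derivative zero almost everywhere form a space of dimension~$\mathfrak c$, as one sees from Cantor functions which start to increase at different points. By (F2) this space meets $V\mathcal M$ only in~$0$. Hence $\dim W=\mathfrak c$.

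Every $f\in\mathcal M$ determines a unique sequence $w_k\in W$ such that
\begin{equation}\label{e:taylor}
f-\sum_{k<m}V^kw_k\in V^m\mathcal M\qquad(m\ge1).
\end{equation}
The map $f\mapsto\sum_kw_k\tau^k$ is a module homomorphism into $W[[\tau]]$ with kernel~$\mathcal N$. To see that it is onto, let $(w_k)$ be given. For $k\ge1$ choose $v_k\in\mathcal N$ with $\|Vw_k-v_k\|_\infty\le2^{-k}$, and put
\[
f=w_0+\sum_{k\ge1}V^{k-1}(Vw_k-v_k).
\]
The series converges in~$\mathcal C$. Its tail over $k>m$ is $V^m$ applied to a uniformly convergent series, and so lies in $V^m\mathcal C$. Since each $V^{k-1}v_k$ lies in~$\mathcal N$, \eqref{e:taylor} follows.

Therefore $\mathcal M/\mathcal N\cong W[[\tau]]$. Finally, $\mathcal N$ is a divisible module over a principal ideal domain. It is thus injective, and so is a direct summand of~$\mathcal M$.
\end{proof}

\section{Further Questions}

\begin{Q}
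Westrick~\cite{Westrick} found the exact Borel complexity of the initial segments of the Denjoy rank. Theorem~\ref{t:closed} supplies a rank, by repeated removal of portions, whenever $X$ contains no copy of~$c_0$. Do the complexities of its initial segments depend on $n$ or on~$X$?
\end{Q}

\begin{Q}
Lemma~\ref{l:key} applies to very general families of intervals, but Lemmas~\ref{l:tags} and~\ref{l:transfer} use arbitrarily thin ones. Does Theorem~\ref{t:main} also hold for the gauge integrals defined by intervals of bounded eccentricity?
\end{Q}

\end{document}
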